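\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Df}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\F}{\mathbb{F}}

\title{On the Maximum Number of Hyperplanes in a Matroid with no Long Line Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each fixed $r\geq 3$, we construct rank-$r$ matroids with no $U_{2,\ell+2}$-minor and on the order of $\ell^{2r-3}$ hyperplanes. We prove that this order is optimal for $r\leq 5$, and in every rank for matroids whose corank-$3$ flats have $O(\ell)$ points. This answers a question of Brown and Nelson in those cases. In large rank, it raises the base of their exponential lower bound from order $\ell^{3/2}$ to order $\ell^2/\ln \ell$. In rank $3$, we show that the maximum is $(2/27+o(1))\ell^3$.
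\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a matroid of rank $r$. Its flats of rank $r-1$ are its \emph{hyperplanes}, and those of rank $r-2$ are its \emph{colines}. We write $W^1(M)$ and $W^2(M)$ for their respective numbers. For an integer $\ell\geq 2$, let $\cU(\ell)$ be the class of matroids with no $U_{2,\ell+2}$-minor, and set
\[
h(r,\ell)=\max\{W^1(M) \mid M\in \cU(\ell),\ r(M)=r\}.
\]
When $q$ is a prime power, $\cU(q)$ contains every matroid realizable over $\F_q$. A theorem of Kung says that the additional members never have more points than a projective geometry.

\begin{Thm}[\cite{Kung}]\label{Thm:Kung}
A simple matroid of rank $r$ in $\cU(\ell)$ has at most $\frac{\ell^r-1}{\ell-1}$ elements.
\end{Thm}

Bonin predicted the same behavior for flats of higher rank. For hyperplanes, his prediction reads as follows.

\begin{conj}[{Bonin; see \cite[p.~582]{Oxley}}]
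If $q$ is a prime power, then $h(r,q)=\frac{q^r-1}{q-1}$.
\end{conj}

Geelen and Nelson \cite{GN} showed that this fails in rank $3$. A construction that they attribute to Blokhuis gives $h(3,\ell)\geq (1/16-o(1))\ell^3$. By gluing such examples along a point, Brown and Nelson carried the failure to every higher rank.

\begin{Thm}[\cite{BN}]\label{Thm:BN}
If $r\geq 3$ and $\ell\geq 10$, then $h(r,\ell)\geq (2^{-7}\ell^3)^{(r-2)/2}$.
\end{Thm}

For fixed $r$, their construction yields on the order of $\ell^{\lfloor 3(r-1)/2\rfloor}$ hyperplanes, while Geelen \cite{Geelen} gave the upper bound $\ell^{r(r-1)}$. Brown and Nelson raised the question of what the correct bound is. They remarked that an asymptotic improvement of their construction seems difficult, but that better examples may exist because theirs are not $3$-connected.

We find such examples in every rank, and we answer the question in ranks $3$, $4$ and $5$.

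\begin{Thm}\label{Thm:fixed}
For each fixed $r\geq 3$, as $\ell\to\infty$,
\[
h(r,\ell)\geq \frac{1-o(1)}{(r-1)!}\left(\frac{\ell}{2}\right)^{2r-3}.
\]
If $r\leq 5$, then $h(r,\ell)=\Theta(\ell^{2r-3})$.
\end{Thm}

\begin{Thm}\label{Thm:large}
If $r\geq 3$ and $\ell\geq 16$, then
\[
h(r,\ell)\geq \frac1\ell\left(\frac{\ell^2}{125\ln \ell}\right)^{r-1}.
\]
\end{Thm}

\begin{Thm}\label{Thm:three}
As $\ell\to\infty$, we have $h(3,\ell)=\left(\frac{2}{27}+o(1)\right)\ell^3$.
\end{Thm}

The exponents of $\ell$ compare as follows.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Rank & Projective geometry & \cite{GN,BN} & Theorem \ref{Thm:fixed}\\
\hline
$3$ & $2$ & $3$ & $3$ (optimal)\\
\hline
$4$ & $3$ & $4$ & $5$ (optimal)\\
\hline
$5$ & $4$ & $6$ & $7$ (optimal)\\
\hline
$r\geq 6$ & $r-1$ & $\lfloor 3(r-1)/2\rfloor$ & $2r-3$\\
\hline
\end{tabular}
\end{center}

For $r\geq 6$ our answer is incomplete. There we prove the upper bound $O(\ell^{2r-3})$ only for matroids whose flats of rank $r-3$ have $O(\ell)$ points (Proposition \ref{Prop:upper}). This class contains our examples, but we do not know whether the hypothesis can be dropped.

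The construction begins with the cone over a rational normal curve, which has many hyperplanes that are uniform matroids on $q$ points. We break $q^{r-2}$ of them into their $(r-1)$-subsets. They are chosen to form a Reed--Solomon code, so that no coline lies in two of them and line minors at most double in length. In rank $3$ this is essentially Blokhuis's construction. For the upper bound, we recover most colines as intersections of two large hyperplanes and show that large hyperplanes are scarce.

\begin{rmk}
A matroid is \emph{round} if its ground set is not the union of two hyperplanes. For fixed $r$ and large $\ell$, the examples behind Theorem \ref{Thm:fixed} are simple and round, and therefore $3$-connected. The examples behind Theorem \ref{Thm:large} are in general parallel connections, as in \cite{BN}.
\end{rmk}

\section{Preliminaries}

All matroids are finite. We start with three standard facts.

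\begin{Prop}[\cite{Oxley}]\label{Prop:flats}
A family $\cF$ of subsets of $E$ is the family of flats of a matroid on $E$ if and only if the following hold.
\begin{enumerate}
\item $E\in\cF$.
\item $\cF$ is closed under intersection.
\item For each $F\in \cF$, the sets $G\setminus F$ partition $E\setminus F$ as $G$ ranges over the minimal members of $\cF$ properly containing $F$.
\end{enumerate}
\end{Prop}

The next statement is the rank-$2$ case of the Scum Theorem.

\begin{Prop}[\cite{Oxley}]\label{Prop:pencil}
A matroid lies in $\cU(\ell)$ if and only if each of its colines is contained in at most $\ell+1$ hyperplanes.
\end{Prop}

\begin{Prop}[\cite{Oxley,BN}]\label{Prop:parallel}
Let $M_1,\dots,M_t\in\cU(\ell)$ be simple matroids, any two of whose ground sets meet exactly in $\{a\}$. Their parallel connection $P$ at $a$ lies in $\cU(\ell)$ and has rank $1+\sum_i(r(M_i)-1)$. If $H_i$ is a hyperplane of $M_i$ avoiding $a$ for each $i$, then $H_1\cup\dots\cup H_t$ is a hyperplane of $P$.
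\end{Prop}

All of our examples are built with one operation on hyperplanes.

\begin{Df}
Let $N$ have rank $r\geq 3$. A hyperplane $\Gamma$ of $N$ is \emph{uniform} if each of its $(r-1)$-subsets is independent. A \emph{splitting} of $\Gamma$ is a family $\cB$ of subsets of $\Gamma$, called \emph{blocks}, such that every block has at least $r-1$ elements and every $(r-1)$-subset of $\Gamma$ lies in exactly one block.
\end{Df}

When the blocks are the $(r-1)$-subsets themselves, the following lemma is the relaxation of a stressed hyperplane, due to Ferroni, Nasr and Vecchi \cite{FNV}. The general form fits into Crapo's theory of erections \cite{Crapo}. We include a proof for completeness.

\begin{Lm}\label{Lm:split}
Let $\Gamma$ be a uniform hyperplane of a matroid $N$ of rank $r\geq 3$, and let $\cB$ be a splitting of $\Gamma$. There is a matroid of rank $r$ on the same ground set $E$ whose flats of rank at most $r-2$ are those of $N$, and whose hyperplanes are the blocks together with the hyperplanes of $N$ other than $\Gamma$.
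\end{Lm}

\begin{proof}
Let $\cF$ consist of the blocks and the flats of $N$ other than $\Gamma$. We check the conditions of Proposition \ref{Prop:flats}. The first is clear. Since $\Gamma$ is uniform, the flats of $N$ properly contained in $\Gamma$ are exactly its subsets of size at most $r-2$.

The only flats of $N$ containing $\Gamma$ are $\Gamma$ and $E$, so two flats other than $\Gamma$ do not intersect in $\Gamma$. A block meets any other block, and any flat of $N$ other than $\Gamma$ and $E$, in a subset of $\Gamma$ of size at most $r-2$. Thus $\cF$ is closed under intersection. Every block spans $\Gamma$ in $N$, and no block contains another. Hence the blocks and the remaining hyperplanes are pairwise incomparable, and $E$ is the only member of $\cF$ above any of them. The third condition therefore holds for these sets.

Let $F$ be a flat of $N$ of rank at most $r-3$. If a block $B$ contains $F$, then $F\cup\{b\}$ is a flat of $N$ for each $b\in B\setminus F$. It follows that the minimal members of $\cF$ above $F$ are its covers in $N$, and the third condition is inherited.

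Finally, let $F$ be a coline of $N$. If $F\not\subseteq\Gamma$, its covers are again unchanged. If $F\subseteq \Gamma$, then $|F|=r-2$, and the cover $\Gamma$ is replaced by the blocks containing $F$. By the definition of a splitting, each element of $\Gamma\setminus F$ lies in exactly one of these blocks.

So $\cF$ is the family of flats of a matroid. The claims about ranks follow from the description of the covers.
\end{proof}

Splitting $\Gamma$ does not change the flats inside any other hyperplane. In particular, other uniform hyperplanes stay uniform, and several of them can be split in succession. We will do this in the following matroid.

\begin{Ex}\label{Ex:cone}
Let $r\geq 3$, and let $q\geq r$ be a prime power. Let $N_{r,q}$ be the matroid on $\F_q^2$ realized by
\[
(x,y)\longmapsto (1,x,\dots,x^{r-2},y)\in\F_q^r.
\]
It is simple, and it has rank $r$ by the Vandermonde determinant. Each hyperplane is the zero set of a nonzero polynomial $cy+g(x)$ with $\deg g\leq r-2$. Such a set has $q$ elements if $c\neq 0$, and at most $(r-2)q$ elements if $c=0$.

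For each of the $q^{r-2}$ polynomials $f\in\F_q[x]$ of degree at most $r-3$, including $f=0$, put
\[
\Gamma_f=\{(x,f(x)) \mid x\in\F_q\}.
\]
This is the zero set of $y-f(x)$, and any $r-1$ of its elements are independent because their first coordinates are distinct. So $\Gamma_f$ is a uniform hyperplane. If $f\neq g$, then $f-g$ has at most $r-3$ roots, which gives
\begin{equation}\label{eq:code}
|\Gamma_f\cap\Gamma_g|\leq r-3.
\end{equation}
\end{Ex}

\section{Fixed rank}

In this section we prove Theorem \ref{Thm:fixed}. Both bounds are established in every rank. The restriction $r\leq 5$ serves only to make the hypothesis of the upper bound automatic.

\subsection{The upper bound}
Fix a simple matroid $M$ on an $n$-element set $E$, and give each $X\subseteq E$ the \emph{weight} $w(X)=|X|/n$. We separate flats according to whether they are concentrated on a smaller flat. This device comes from incidence geometry; see Beck \cite{Beck} and Elekes and T\'oth \cite{ET}.

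\begin{Df}
A flat $F$ of positive rank is \emph{spread} if every flat properly contained in $F$ has at most $|F|/2$ elements.
\end{Df}

\begin{Lm}\label{Lm:spread}
Let $j\geq 1$ and $\delta>0$. The spread flats of rank $j$ and weight at least $\delta$ have total weight at most $2^j\delta^{1-j}$.
\end{Lm}

\begin{proof}
When an ordered basis of a spread flat $F$ is chosen one element at a time, there are at least $|F|/2$ options at each step. An element of $E^j$ is an ordered basis of at most one flat. Therefore $\sum_F(|F|/2)^j\leq n^j$, where the sum is over the spread flats of rank $j$. In other words, $\sum_F w(F)^j\leq 2^j$. If $w(F)\geq\delta$, then $w(F)\leq\delta^{1-j}w(F)^j$, and the lemma follows.
\end{proof}

\begin{Lm}\label{Lm:largehyp}
Suppose that $M\in\cU(\ell)$ has rank $r\geq 4$, and that every flat of rank $r-3$ has at most $K\ell$ elements, where $K\geq 1$. Write $p=\ell+1$, and assume $n\geq 16Kp^2$. Then for each $\delta\geq \frac{1}{4p}$, the hyperplanes of weight at least $\delta$ have total weight at most $4^{r-1}p\,\delta^{3-r}$.
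\end{Lm}

\begin{proof}
By Lemma \ref{Lm:spread}, those that are spread contribute at most
\[
2^{r-1}\delta^{2-r}\leq 2^{r+1}p\,\delta^{3-r}.
\]

Let $H$ be a hyperplane of weight at least $\delta$ that is not spread. It contains a coline $F$ with
\[
|F|>\frac{|H|}{2}\geq \frac{n}{8p}\geq 2Kp.
\]
Each flat properly contained in $F$ lies in a flat of rank $r-3$, so it has at most $K\ell<|F|/2$ elements. Thus $F$ is spread. Moreover, $w(F)\geq\delta/2$ and $w(H)\leq 2w(F)$. By Proposition \ref{Prop:pencil}, a given $F$ arises from at most $p$ hyperplanes $H$. Applying Lemma \ref{Lm:spread} in rank $r-2$, we find that these hyperplanes contribute at most
\[
2p\cdot 2^{r-2}(\delta/2)^{3-r}=4^{r-2}p\,\delta^{3-r}.
\]
To finish, note that $2^{r+1}+4^{r-2}\leq 4^{r-1}$ for $r\geq 4$.
\end{proof}

We can now count colines, and through them hyperplanes.

\begin{Prop}\label{Prop:upper}
Fix $r\geq 3$ and $K\geq 1$. Let $M\in\cU(\ell)$ be a simple matroid of rank $r$ in which every flat of rank $r-3$ has at most $K\ell$ elements. Then
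\[
W^2(M)=O(\ell^{2r-4})\qquad\text{and}\qquad W^1(M)=O(\ell^{2r-3}),
\]
with implied constants depending only on $r$ and $K$.
\end{Prop}

\begin{proof}
Put $p=\ell+1$. Every hyperplane contains a coline, so Proposition \ref{Prop:pencil} gives $W^1(M)\leq pW^2(M)$. In each rank, the first estimate therefore implies the second.

We use induction on $r$. For $r=3$ the colines are the points, and Theorem \ref{Thm:Kung} applies. Let $r\geq 4$. If $n<16Kp^2$, then $W^2(M)\leq n^{r-2}=O(\ell^{2r-4})$. So assume that $n\geq 16Kp^2$. We divide the colines into two kinds.

A coline is of the first kind if it lies in a hyperplane $H$ with $w(H)\geq 1/2$. By Lemma \ref{Lm:largehyp} with $\delta=1/2$, there are $O(\ell)$ such hyperplanes. Each restriction $M|H$ is a simple matroid of rank $r-1$ in $\cU(\ell)$, and its flats of rank $r-4$ have at most $K\ell$ elements. By induction it has $O(\ell^{2r-5})$ hyperplanes. These are the colines of $M$ inside $H$, so there are $O(\ell^{2r-4})$ colines of the first kind.

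Now let $L$ be any other coline. Call a hyperplane \emph{large} if its weight is at least $\frac1{4p}$. The hyperplanes containing $L$ cover $E$, and there are at most $p$ of them. Hence the large ones among them have total weight at least $3/4$. Each has weight less than $1/2$, so
\begin{equation}\label{eq:pairs}
\sum_{\substack{H,H'\supseteq L\text{ large}\\ H\neq H'}}w(H)w(H')
\;\geq\;\sum_{H\supseteq L\text{ large}}w(H)\left(\frac34-\frac12\right)\;\geq\;\frac{3}{16},
\end{equation}
where the first sum is over ordered pairs. A pair in this sum satisfies $H\cap H'=L$, so it occurs for only one coline. Summing \eqref{eq:pairs} over $L$, we see that the number of colines of the second kind is at most
\[
\frac{16}{3}\Big(\sum_{H\text{ large}}w(H)\Big)^2.
\]
By Lemma \ref{Lm:largehyp} with $\delta=\frac{1}{4p}$, the sum in parentheses is at most $4^{2r-4}p^{r-2}$. So there are $O(\ell^{2r-4})$ colines of the second kind as well.
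\end{proof}

\subsection{Lower bound}
Let $M_{r,q}$ be obtained from the matroid $N_{r,q}$ of Example \ref{Ex:cone} by splitting every $\Gamma_f$ into its $(r-1)$-subsets.

\begin{Prop}\label{Prop:lower}
Let $r\geq 3$, and let $q\geq r$ be a prime power. Then $M_{r,q}$ is a simple matroid of rank $r$ with the following properties.
\begin{enumerate}
\item It lies in $\cU(2q)$.
\item It has at least $q^{r-2}\binom{q}{r-1}$ hyperplanes, and any given element is avoided by at least $q^{r-2}\binom{q-1}{r-1}$ of them.
\item Each of its hyperplanes has at most $(r-2)q$ elements.
\end{enumerate}
\end{Prop}

\begin{proof}
By Lemma \ref{Lm:split}, $M_{r,q}$ has rank $r$ and the same flats of rank at most $r-2$ as $N_{r,q}$. In particular it is simple.

Let $L$ be a coline. Since $N_{r,q}$ is realizable over $\F_q$, at most $q+1$ of its hyperplanes contain $L$. As $|L|\geq r-2$, inequality \eqref{eq:code} shows that at most one of these is split. If one is, then $|L|=r-2$, and exactly $q-r+2$ of its blocks contain $L$. Thus $L$ lies in at most $q+(q-r+2)\leq 2q+1$ hyperplanes of $M_{r,q}$, and Proposition \ref{Prop:pencil} gives (1).

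Again by \eqref{eq:code}, different sets $\Gamma_f$ have no block in common. Each has $\binom{q}{r-1}$ blocks, of which at least $\binom{q-1}{r-1}$ avoid a given element. This proves (2). Every hyperplane of $M_{r,q}$ is contained in a hyperplane of $N_{r,q}$, so (3) follows from Example \ref{Ex:cone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:fixed}]
Let $q$ be the largest prime with $2q\leq\ell$. The prime number theorem gives $q=(1-o(1))\ell/2$. For large $\ell$, Proposition \ref{Prop:lower} then yields
\[
h(r,\ell)\geq q^{r-2}\binom{q}{r-1}=\frac{1-o(1)}{(r-1)!}\left(\frac\ell2\right)^{2r-3}.
\]

For the upper bound, let $M\in\cU(\ell)$ have rank $r\leq 5$. Simplification preserves the number of hyperplanes, so we may assume that $M$ is simple. A flat of rank $r-3\leq 2$ then has at most $\ell+1\leq 2\ell$ elements, and Proposition \ref{Prop:upper} applies with $K=2$.
\end{proof}

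\begin{rmk}
By Proposition \ref{Prop:lower}(3), these examples satisfy the hypothesis of Proposition \ref{Prop:upper} with $K=r$. The exponent $2r-3$ in that proposition is therefore sharp in every rank. Since $M_{r,q}$ has $q^2$ elements, the same property shows that it is round whenever $q>2(r-2)$.
\end{rmk}

\section{Large rank}

The matroid $M_{r,q}$ is defined only for $r\leq q$, and its count loses a factorial as $r$ grows. To reach arbitrary rank, we follow Brown and Nelson \cite{BN} and take parallel connections. Each additional piece costs a factor of $q$, and the two losses are balanced by pieces of rank about $\ln q$.

\begin{proof}[Proof of Theorem \ref{Thm:large}]
By Bertrand's postulate, there is a prime $q$ with $\ell/4<q\leq\ell/2$. Since $\ell\geq 16$, we have $q\geq 5$. Put $m=\lceil\ln q\rceil$, so that $m\geq 2$ and $2m\leq q$.

Write $r-1=d_1+\dots+d_t$ as follows. If $r-1<2m$, use a single part. Otherwise, use parts with $m\leq d_i<2m$. In both cases,
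\[
3\leq d_i+1\leq 2m\leq q\qquad\text{and}\qquad t\leq 1+\frac{r-1}{m}.
\]
Let $P$ be a parallel connection of copies of $M_{d_1+1,q},\dots,M_{d_t+1,q}$ at a common element. By Propositions \ref{Prop:parallel} and \ref{Prop:lower}, $P$ has rank $r$ and lies in $\cU(\ell)$. Different choices of hyperplanes in the pieces have different unions. Using $\binom{q-1}{d}\geq\left(\frac{q-1}{d}\right)^d$, we obtain
\[
W^1(P)\geq\prod_{i=1}^t q^{d_i-1}\binom{q-1}{d_i}
\geq q^{-t}\left(\frac{q(q-1)}{2m}\right)^{r-1}
\geq \frac1q\left(\frac{q(q-1)}{2\mathrm{e}m}\right)^{r-1},
\]
where the last step uses $q^{1/m}\leq \mathrm{e}$. Finally,
\[
q(q-1)\geq \tfrac45q^2>\frac{\ell^2}{20}
\qquad\text{and}\qquad
m\leq \ln\ell+1-\ln 2\leq 1.12\ln\ell.
\]
Since $20\cdot 2\mathrm{e}\cdot 1.12<125$ and $q\leq\ell$, the theorem follows.
\end{proof}

\section{Rank three}

In rank $3$ the hyperplanes are lines, and $M_{3,q}$ gives Blokhuis's constant $1/16$. We can do better by splitting each line less finely, since this leaves room for a larger field. Roughly speaking, if every point lies on $b$ long lines and $\ell-b$ two-point lines, then there are at most $b^2$ points and $b^2(\ell-b)/2$ two-point lines. This expression is largest at $b=2\ell/3$. We now make both directions precise.

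\begin{proof}[Proof of Theorem \ref{Thm:three}]
For the lower bound, let $q\geq 5$ be prime. The matroid $N_{3,q}$ is the affine plane over $\F_q$, and the sets $\Gamma_f$ are its $q$ horizontal lines. Partition each of them into sets $A$ and $B$ of sizes $(q-1)/2$ and $(q+1)/2$. Split it using the blocks $A$, $B$, and all pairs $\{a,b\}$ with $a\in A$ and $b\in B$.

In the matroid given by Lemma \ref{Lm:split}, each point lies on $q$ of the original lines and in at most $1+(q+1)/2$ blocks. By Proposition \ref{Prop:pencil}, the matroid belongs to $\cU(\ell)$ whenever $(3q+1)/2\leq \ell$. It has at least $q(q^2-1)/4$ lines. By the prime number theorem we may take $q=(2/3-o(1))\ell$, and so $h(3,\ell)\geq(2/27-o(1))\ell^3$.

For the upper bound, let $M\in\cU(\ell)$ be simple of rank $3$ with $n$ elements, and put $p=\ell+1$. Every point lies on at most $p$ lines, and every line has at most $p$ points. By Theorem \ref{Thm:Kung}, $n\leq p^2$. Call a line \emph{long} if it has more than $\sqrt p$ points, and \emph{short} otherwise. For a point $x$, let $b(x)$ be the number of long lines through $x$, and let $S_x$ be the union of the short lines through $x$. Then $|S_x|\leq p^{3/2}$.

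Let $x$ and $y$ be distinct points. Any point outside $S_x\cup S_y$ and off the line $xy$ is the unique common point of a long line through $x$ and a long line through $y$. Consequently
\[
n\leq b(x)b(y)+2p^{3/2}+p\leq b(x)b(y)+3p^{3/2}.
\]
Choose $x$ and $y$ to have the two smallest values $b(x)\leq b(y)$, and set $\beta=b(y)$. Then $n\leq \beta^2+3p^{3/2}$, and every point other than $x$ lies on at most $p-\beta$ short lines.

We now count incidences. Each short line has at least two points, so there are at most $\frac12\big(n(p-\beta)+p\big)$ short lines. There are at most $np/\sqrt p\leq p^{5/2}$ long lines. Therefore
\[
W^1(M)\leq \frac{\beta^2(p-\beta)}{2}+O(p^{5/2}).
\]
On the interval $[0,p]$, the function $\beta^2(p-\beta)$ has maximum $4p^3/27$. Hence $h(3,\ell)\leq \frac{2}{27}\ell^3+O(\ell^{5/2})$, which matches the lower bound.
\end{proof}

\begin{thebibliography}{FNV23}

\bibitem[Bec83]{Beck}
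J.~Beck, \emph{On the lattice property of the plane and some problems of Dirac, Motzkin and Erd\H{o}s in combinatorial geometry}, Combinatorica \textbf{3} (1983), 281--297.

\bibitem[BN17]{BN}
A.~Brown and P.~Nelson, \emph{Matroids with no $U_{2,n}$-minor and many hyperplanes}, arXiv:1708.06790 (2017).

\bibitem[Cra70]{Crapo}
H.~H.~Crapo, \emph{Erecting geometries}, Ann. New York Acad. Sci. \textbf{175} (1970), 89--92.

\bibitem[ET05]{ET}
G.~Elekes and C.~D.~T\'oth, \emph{Incidences of not-too-degenerate hyperplanes}, Proceedings of the 21st Annual Symposium on Computational Geometry, ACM, 2005, 16--21.

\bibitem[FNV23]{FNV}
L.~Ferroni, G.~D.~Nasr and L.~Vecchi, \emph{Stressed hyperplanes and Kazhdan--Lusztig $\gamma$-positivity for matroids}, Int. Math. Res. Not. IMRN (2023).

\bibitem[Gee11]{Geelen}
J.~Geelen, \emph{Small cocircuits in matroids}, European J. Combin. \textbf{32} (2011), 795--801.

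\bibitem[GN15]{GN}
J.~Geelen and P.~Nelson, \emph{The number of lines in a matroid with no $U_{2,n}$-minor}, European J. Combin. \textbf{50} (2015), 115--122.

\bibitem[Kun93]{Kung}
J.~P.~S.~Kung, \emph{Extremal matroid theory}, Graph Structure Theory (Seattle, WA, 1991), Contemp. Math. \textbf{147}, Amer. Math. Soc., 1993, 21--61.

\bibitem[Oxl11]{Oxley}
J.~Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.

\end{thebibliography}

\end{document}
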